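\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\begin{titlepage}

\begin{center}
\baselineskip 24pt
{\Large {\bf Post-GZK Air Showers, Lepton Pairs, Strongly Interacting
  Neutrinos and Crossing}}\\
\vspace{.5cm}
\baselineskip 16pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Upper bounds are derived on the cross section $\sigma$ per nucleon which a
neutrino can acquire from new interactions that are weak below a scale $M$
but arbitrarily strong above it.  They follow from analyticity, crossing and
unitarity, include all partial waves, and involve no cosmic neutrino flux.
For any nucleon or nucleus, with $S$ the squared CM energy per nucleon, one
finds $\int \sigma\,dS/S^2 \leq 1290/M^4$ to leading order in $\alpha_s(M)$,
however coherently the constituents of the target act at high energy.  The
cross section proposed by Bordes et al.\ to explain post-GZK air showers
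then requires $M < 1.8$ TeV, in place of their upper limit of 400 TeV.  If
the parton model is assumed as well, one obtains
$\sigma \leq 770\,B\sqrt{S}/M^3$, with $B \simeq 3$ a bound on the parton
densities.  For $M$ of a few TeV, both results are tightened by lepton pair
data from the LHC.  New light mediators are not covered.
\end{abstract}

\end{titlepage}

\clearpage

This note takes up a question raised by Bordes, Chan, Faridani, Pfaudler and
Tsou \cite{Bordes}, namely how large a cross section a neutrino can have with
an air nucleus if its new interactions stay hidden below some high scale.  We
shall answer it by relating two reactions at very different energies.  One is
the collision of a $10^{20}$ eV neutrino in the atmosphere, which may be
beyond the reach of any perturbative calculation.  The other is the
annihilation of a neutrino pair into quarks or gluons below the new scale,
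which is limited by unitarity in a single partial wave.

We recall first how the question arose.  Protons above about
$5 \times 10^{19}$ eV cannot travel far through the microwave background
\cite{GZK}.  The expected fall in the spectrum has by now been seen
\cite{Cutoff}, but showers well beyond it, with no evident source, continue
to be recorded \cite{TA}.  Neutrinos can come from any distance, and it is
an old idea that they might start such showers if they interact strongly at
these energies \cite{Early}.  In \cite{Bordes} the interaction is ascribed to
dual gluons and is negligible below about 100 TeV.  Above that, the neutrino
is supposed to couple through ordinary gluons to the whole nucleus, and a
geometric estimate gives half the proton-air cross section, or 210 mb.  With
$A = 15$ this is 14 mb per nucleon, against roughly $10^{-4}$ mb in the
standard model.  From the requirement that the interaction has set in by
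$10^{20}$ eV, an upper limit of about 400 TeV was inferred for the new scale.

The proposal has been examined from several sides.  Burdman, Halzen and
Gandhi \cite{BHG} found such cross sections unattainable, but they used
single particle exchange and $s$-wave unitarity, and it was answered in
\cite{Bordes} that hadronic cross sections are built from many partial waves
and from the coherent action of many constituents.  Later negative results
concern particular models or contact interactions \cite{Models}.  Goldberg
and Weiler \cite{GW}, whose work is the closest to ours in aim, avoided
models by means of a forward dispersion relation.  They found that 100 mb
would show up in elastic scattering at accelerators if it set in near
$10^{17.5}$ eV, which leaves an onset near $10^{20}$ eV untouched.  Searches
for penetrating events give limits which depend on an assumed neutrino flux
\cite{Tyler,AFKRT,Yoshida}.  They lose sensitivity above about 0.5 mb, where
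showers no longer start deep in the atmosphere, so that fits with a rapid
rise to hadronic values have been possible \cite{Fits}.  The latest
measurement by absorption in the earth extends to $10^{16}$ eV
\cite{IceCube}, and enhancements beyond that are still under discussion
\cite{Palmisano}.  As for the Froissart bound, it was remarked in
\cite{AFKRT} that it is of no practical use here so long as its constant is
unknown.

Two questions therefore remain.  First, how much can be gained by summing
over all partial waves?  Second, how much can be gained from coherence in the
target?  We shall give a bound in answer to each, on the following
assumptions.

(a) No new particle or threshold lies below $M$ in the neutrino-parton or
neutrino-antineutrino channels.  Below $M$ the new interaction is weak, in
the sense that it is described by local, colour gauge invariant operators,
ordered in powers of $1/M$ and taken to first order.  Should it become strong
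before the first threshold, $M$ is to be lowered accordingly.  Direct
couplings of neutrinos to ordinary gluons are allowed.  Nothing is assumed
about the strength or the spectrum above $M$.

(b) The elastic amplitudes obey unitarity and crossing.  At fixed momentum
transfer $0 \leq t < M^2$, the neutrino-parton amplitudes are analytic in the
cut $s$-plane and grow more slowly than $s^2$, and the partial wave series of
their absorptive parts converge.  For a nucleon or nucleus we need only the
twice subtracted dispersion relation at $t = 0$.  These properties are
theorems for local theories with a mass gap \cite{Martin}.  For massless
partons they are the usual assumptions behind positivity bounds
\cite{Adams,deRham,Upper}.

(c) Parton amplitudes, which enter only at TeV scales or above, are taken to
leading order in $\alpha_s$ and with massless quarks.  The strong interactions
binding the target are not approximated.

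By $\sigma$ we mean the total cross section per nucleon which remains when
the electroweak couplings are switched off, averaged over the target spin and
over a neutrino of any given flavour and its antineutrino.  It is positive,
and it is the quantity supposed in \cite{Bordes} to be of hadronic size.
Apart from radiative corrections, the full cross section is at most
$(\sqrt{\sigma} + \sqrt{\sigma_{\rm SM}})^2$ by the Schwarz inequality.  We
write $S = 2 m_N E$, which is $1.88 \times 10^5$ TeV$^2$ at $E = 10^{20}$ eV,
and note that 1 TeV$^{-2}$ = 0.389 nb.

Our first result is that, for any nucleon or nucleus:
\begin{equation}
\int_0^\infty \frac{dS}{S^2}\,\sigma(S) \;\leq\;
\frac{320\,\pi^2}{\sqrt{6}\,M^4} \;<\; \frac{1290}{M^4}.
\label{first}
\end{equation}
This does not assume that the cross section is a sum over partons.  Our
second is that, if it is such a sum, and if the number densities per nucleon
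of the gluon and of each quark flavour (antiquarks included) satisfy
$x\,n_i(x) \leq B_i\,x^{-1/2}$ for $x \geq M^2/S$, then:
\begin{equation}
\sigma(S) \;\leq\; 770\,B\,\frac{\sqrt{S}}{M^3}, \qquad B = \sum_i B_i.
\label{second}
\end{equation}
The method comes from the work of Yndur\'ain and of Martin and Roy
\cite{Yndurain,MartinRoy}, who bounded pion cross sections in terms of the
D-wave of the crossed channel.  Finite energy bounds of this kind for massive
scalars have lately been developed further \cite{Bootstrap}, and upper limits
on dimension 8 couplings of scalars are known from related arguments
\cite{Upper}.  Applied directly to a nucleon, however, the method has the pion
mass for its scale and yields a limit of hadronic size.  What we add is to
apply it to quarks and gluons, where the scale is $M$ and the D-wave lies in
a physical region, and then to carry the result over to the nucleus by the
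momentum sum rule.

Consider then the elastic scattering of a neutrino on a parton of negative
helicity and fixed colour.  The parton may be a left-handed quark, a
left-handed antiquark or a gluon, and the $u$-channel describes scattering on
its antiparticle, so that all cases are included.  The helicity amplitudes in
the two channels are:
\begin{equation}
\begin{array}{lll}
\mbox{quark:} & {\cal M} = s\,f, &
  \bar{\cal M} = -u\,(1 + t/u)\,f, \\[2mm]
\mbox{gluon:} & {\cal M} = s^2 (1 + t/s)^{1/2} f, \quad &
  \bar{\cal M} = u^2 (1 + t/u)^{3/2} f,
\end{array}
\label{helicity}
\end{equation}
where $s + t + u = 0$ and $f(s,t)$ is free of kinematic singularities.  The
angular momentum along the collision axis is $m = 0$ and $1$ in the two quark
channels, and $m = 1/2$ and $3/2$ in the two gluon channels.  In each we have
\cite{JacobWick}:
\begin{equation}
{\cal M} = 16\pi \sum_{J \geq m} (2J+1)\,a_J(s)\,d^J_{mm}, \qquad
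d^J_{mm} = \Big(1 + \frac{t}{s}\Big)^{m}
  P^{(0,2m)}_{J-m}\Big(1 + \frac{2t}{s}\Big),
\end{equation}
with $0 \leq {\rm Im}\,a_J \leq 1$.  Let us define:
\begin{equation}
\rho(s,t) = \frac{16\pi}{s} \sum_{J \geq m} (2J+1)\,{\rm Im}\,a_J(s)\,
  P^{(0,2m)}_{J-m}\Big(1 + \frac{2t}{s}\Big),
\label{rho}
\end{equation}
and likewise $\bar\rho$ for the $u$-channel.  At $t = 0$ these are the parton
total cross sections.  Since the Jacobi polynomials have the expansion:
\begin{equation}
P^{(0,2m)}_k(1 + 2r) = \sum_{j=0}^k \binom{k}{j}\binom{k+2m+j}{j}\,r^j,
\label{Jacobi}
\end{equation}
both $\rho$ and $\bar\rho$ are nonnegative and nondecreasing for $t \geq 0$.

By (\ref{helicity}), the absorptive parts of $f$ in the two channels are
$\rho$ and $-\bar\rho$ for a quark, and $\rho/s$ and $\bar\rho/u$ for a gluon.
By (a) they begin at $M^2$ or above, and by (b) the function $f$ needs one
subtraction for a quark and none for a gluon.  Hence, at fixed $t$:
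\begin{align}
\mbox{quark:} \qquad \frac{\partial f}{\partial s} &= \frac{1}{\pi}
  \int_{M^2}^\infty ds' \left[ \frac{\rho(s',t)}{(s'-s)^2}
  + \frac{\bar\rho(s',t)}{(s'-u)^2} \right], \label{dispq} \\
\mbox{gluon:} \qquad\;\; f &= \frac{1}{\pi}
  \int_{M^2}^\infty \frac{ds'}{s'} \left[ \frac{\rho(s',t)}{s'-s}
  + \frac{\bar\rho(s',t)}{s'-u} \right]. \label{dispg}
\end{align}
Now take $0 < t < M^2$, $s = -yt$ and $u = -(1-y)t$, with
$y = \cos^2(\theta/2)$ between 0 and 1.  This is the physical region for
$\nu\bar\nu \rightarrow q\bar q$ or $gg$ at CM energy $\sqrt{t}$ and angle
$\theta$.  Every denominator is there positive and at most $(s'+t)^2$, so that
at all angles:
\begin{equation}
\frac{\partial f}{\partial s} \geq C(t) \quad \mbox{(quark)}, \qquad\quad
f \geq C(t) \quad \mbox{(gluon)},
\label{pointwise}
\end{equation}
where:
\begin{equation}
C(t) = \frac{1}{\pi} \int_{M^2}^\infty ds\,
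  \frac{\rho(s,t) + \bar\rho(s,t)}{(s+t)^2}.
\label{Cdef}
\end{equation}
A cross section at high energy, in whatever partial waves, thus forces a
minimum amount of annihilation at low energy.  We shall need three properties
of $C$.  By (\ref{helicity}), (\ref{dispq}) and (\ref{dispg}), $C(0)$ is the
coefficient of $s^2$ in the forward amplitude.  By (\ref{Cdef}), $t^2 C(t)$ is
nondecreasing in $t$.  Lastly, since $s + t \leq (1 + t/M^2)\,s$ under the
integral:
\begin{equation}
C(0) \leq (1 + t/M^2)^2\,C(t).
\label{CzeroCt}
\end{equation}

The annihilation is in its turn limited by unitarity.  Up to constant phases
its amplitudes are $t\,y f$ for quarks and $t^2 y^{3/2} (1-y)^{1/2} f$ for
gluons.  We project these on to $J = 2$ with $d^2_{11} = y(4y-3)$ and
$|d^2_{21}| = 2 y^{3/2}(1-y)^{1/2}$ respectively, and call the partial waves
$b_q$ and $b_g$.  For quarks, an integration by parts removes the unknown
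subtraction constant:
\begin{equation}
|b_q| = \frac{t}{16\pi} \left| \int_0^1 dy\,y^2 (4y-3) f \right|
  = \frac{t^2}{16\pi} \int_0^1 dy\,y^3 (1-y)\,\frac{\partial f}{\partial s}
  \geq \frac{t^2 C(t)}{320\pi},
\end{equation}
while for gluons:
\begin{equation}
|b_g| = \frac{t^2}{8\pi} \int_0^1 dy\,y^3 (1-y)\,f
  \geq \frac{t^2 C(t)}{160\pi}.
\end{equation}
Each $4|b|^2$ is the probability of a transition from the same $J = 2$
neutrino pair state.  The final states are mutually orthogonal, there being 8
of them for gluon pairs of opposite helicity and 3 for each flavour and
chirality of quark.  Therefore:
\begin{equation}
8 \left( \frac{t^2 C_g}{160\pi} \right)^2 + 3 \sum_q \left[
  \left( \frac{t^2 C_{qL}}{320\pi} \right)^2
  + \left( \frac{t^2 C_{qR}}{320\pi} \right)^2 \right] \leq \frac{1}{4}.
\end{equation}
Writing $C_q = (C_{qL} + C_{qR})/2$, we conclude that for all $0 < t < M^2$:
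\begin{equation}
t^2 C_g(t) \leq \frac{80\pi}{\sqrt{8}} < 88.9, \qquad
t^2 C_q(t) \leq \frac{160\pi}{\sqrt{6}} < 205.3.
\label{cap}
\end{equation}

We come now to the nucleus, and with it to the question of coherence.  Let
$k$ be the momentum of the neutrino and $P$ that of a target with $A$
nucleons, so that $2 k \cdot P = AS$.  The forward amplitude $F$, averaged in
the same way as $\sigma$, is even in $S$, and its imaginary part is
$AS \cdot A\sigma$.  It satisfies a dispersion relation of the kind used in
\cite{GW}:
\begin{equation}
F(S) = F(0) + \frac{2 A^2 S^2}{\pi} \int_0^\infty dS'\,
  \frac{\sigma(S')}{S'^2 - S^2}.
\label{dispA}
\end{equation}
Under the integral stands the true cross section, with any multiple
scattering or long range effects that it may contain.  The left hand side, on
the other hand, can be evaluated at $S \ll M^2$, where by (a) it is a sum of
matrix elements of local operators, each a neutrino bilinear times a colour
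singlet made of quarks and gluons.

A singlet of spin $j$ contributes a term $(k \cdot P)^j$, since $k^2 = 0$.
The term in $S^2$ thus comes from spin 2.  The flavour diagonal spin 2
singlets of lowest dimension are the traceless energy-momentum tensors
$T_i^{\mu\nu}$ of the gluon and of the left- and right-handed quark fields.
Those of higher dimension are suppressed by further powers of a hadronic scale
over $M$.  The matrix element of $T_i^{\mu\nu}$ is $2 p^\mu p^\nu$ in a parton
of type $i$ and momentum $p$.  In the target it is $2 x_i P^\mu P^\nu$ less a
trace, where $x_i$ is the fraction of the momentum carried by that field at
the matching scale.  An operator which gives $C_i(0)\,(2 k \cdot p)^2$ on the
parton therefore gives $x_i\,C_i(0)\,(2 k \cdot P)^2$ on the target.  The two
chiralities of a quark carry equal fractions by the parity invariance of QCD,
and comparison with (\ref{dispA}) yields:
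\begin{equation}
\int_0^\infty \frac{dS}{S^2}\,\sigma(S) = \frac{\pi}{2}
  \Big[ x_g\,C_g(0) + \sum_q x_q\,C_q(0) \Big].
\label{sumrule}
\end{equation}
The structure of the target enters only through the $x_i$, which are
nonnegative and add up to 1.  Hence, if $t^2 C_g(t)$ and all the $t^2 C_q(t)$
are at most $\Gamma$ for some $t < M^2$, it follows from (\ref{CzeroCt}) that:
\begin{equation}
\int_0^\infty \frac{dS}{S^2}\,\sigma(S) \leq \frac{\pi}{2}
  \Big( 1 + \frac{t}{M^2} \Big)^2\,\frac{\Gamma}{t^2}.
\label{general}
\end{equation}
Taking $\Gamma = 160\pi/\sqrt{6}$ from (\ref{cap}) and letting
$t \rightarrow M^2$ gives (\ref{first}).  The result is not sensitive to this
approach to threshold, for stopping at $t = M^2/2$ would weaken it only by a
factor $9/4$.

To obtain (\ref{second}) we use also the growth of (\ref{Jacobi}) with $J$,
which has so far been discarded.  In the parton model, with $\hat\sigma_i$ the
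parton cross section averaged over the channels belonging to the species $i$:
\begin{equation}
\sigma(S) = \sum_i \int dx\,n_i(x)\,\hat\sigma_i(xS) \leq \sqrt{S}\,
  \sum_i B_i \int_{M^2}^\infty \frac{ds}{s^{3/2}}\,\hat\sigma_i(s).
\label{parton}
\end{equation}
Fix $t < M^2$ and one channel, and put $w = s/t > 1$, $W = 1 + w$,
$k = J - m$ and $N_k = (2k + 2m + 1)\,{\rm Im}\,a_J$.  For this channel the
last integral in (\ref{parton}) is $16\pi H/t^{3/2}$, and the contribution to
$t^2 C(t)$ is $16\,G$, where:
\begin{equation}
H = \int_1^\infty \frac{dw}{w^{5/2}} \sum_k N_k, \qquad
G = \int_1^\infty \frac{dw}{w W^2} \sum_k N_k\,
  P_k^{(0,2m)}\Big(1 + \frac{2}{w}\Big).
\end{equation}
The average of $G$ over the channels of the species $i$ is thus
$t^2 C_i(t)/32$.

We need a lower bound on the polynomial.  By (\ref{Jacobi}) it is at least the
Legendre polynomial $P_k(\cosh\eta)$, with $\cosh\eta = 1 + 2/w$ and hence
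$\eta \geq 2\tanh(\eta/2) = 2/\sqrt{W}$.  Laplace's integral and the convexity
of the exponential give the Bessel function bound used in \cite{MartinRoy},
of which we keep the first three terms:
\begin{equation}
P_k(\cosh\eta) = \int_0^\pi \frac{d\phi}{\pi}\,
  (\cosh\eta + \sinh\eta\,\cos\phi)^k \geq I_0(k\eta)
  \geq \Big( 1 + \frac{k^2}{2W} \Big)^2.
\end{equation}
Since $0 \leq N_k \leq 2k + 2m + 1$, we then have for any $\lambda > 0$:
\begin{equation}
H - \lambda G \leq \int_1^\infty \frac{dw}{w^{5/2}} \sum_{k \geq 0}
  (2k + 2m + 1)\,h(k),
\label{dual}
\end{equation}
where:
\begin{equation}
h(k) = \max\left\{ 0,\; 1 - \frac{(1 + k^2/2W)^2}{Q^2} \right\}, \qquad
Q = \frac{W}{\lambda^{1/2}\,w^{3/4}}.
\end{equation}
The sum vanishes if $Q \leq 1$.  If $Q > 1$, let:
\begin{equation}
X = \int_0^\infty 2k\,h(k)\,dk
  = 2W \Big( \frac{2Q}{3} - 1 + \frac{1}{3Q^2} \Big).
\end{equation}
Because $0 \leq h \leq 1$, we have
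$(\int_0^\infty h)^2 = 2\int_0^\infty dk\,h(k) \int_0^k h \leq X$.  Because
$h$ is nonincreasing, each term with $k \geq 1$ in the sum is at most the
integral of $(2\kappa + 2m + 2)\,h(\kappa)$ from $k-1$ to $k$.  The whole sum
is therefore at most $X + (2m+2)\sqrt{X} + (2m+1)$.  Inserting this in
(\ref{dual}) and applying the Schwarz inequality to the middle term, we find:
\begin{equation}
H \leq \lambda G + D + (2m+2)\sqrt{DK} + (2m+1)\,K.
\label{Hbound}
\end{equation}
Here, if $Q > 1$ just for $w > w_0$, then $K = \frac{2}{3}\,w_0^{-3/2}$ and:
\begin{equation}
D = \int_{w_0}^\infty \frac{X\,dw}{w^{5/2}}
  = \int_{w_0}^\infty dw \left[ \frac{4\,W^2}{3\lambda^{1/2}\,w^{13/4}}
  - \frac{2W}{w^{5/2}} + \frac{2\lambda}{3\,wW} \right].
\end{equation}
As (\ref{Hbound}) is linear in $G$ and $m$, it can be averaged over channels,
the mean of $m$ being $1/2$ for quarks and 1 for gluons.  We choose
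$\lambda = 1$, for which the whole range contributes, so that $w_0 = 1$,
$K = 2/3$ and $D = \frac{368}{135} + \frac{2}{3}\ln 2 = 3.188$.  By
(\ref{cap}), the mean of $G$ is at most 6.413 for quarks and 2.777 for gluons,
and the mean of $H$ is then at most 15.31 and 13.80 respectively.  Since
$16\pi \times 15.31 < 770$, letting $t \rightarrow M^2$ in (\ref{parton})
gives (\ref{second}).

For numerical values we need $B$.  Typical distributions at a scale of 100 GeV
\cite{PDF} have $x\,n_g \simeq 30$ at $x = 10^{-3}$, near the maximum of
$x^{3/2} n_g$.  This gives $B_g \simeq 1$, to which the quarks add about 0.6.
We adopt $B = 3$ to leave room for the evolution to higher scales.  This value
is an input and not something we have derived, but it enters (\ref{second})
only as a factor and (\ref{first}) not at all.  The resulting limits are shown
in Table 1.

\begin{table}[t]
\[
\begin{array}{||l|c|c||}
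\hline \hline
\mbox{New scale} & \mbox{Average }\bar\sigma & \sigma\mbox{ in parton model} \\
\hline
M = 1\ {\rm TeV} & 95\ {\rm mb} & 0.39\ {\rm mb} \\
M = 3\ {\rm TeV} & 1.2\ {\rm mb} & 15\ \mu{\rm b} \\
M = 10\ {\rm TeV} & 9.5\ \mu{\rm b} & 0.39\ \mu{\rm b} \\
M = 100\ {\rm TeV} & 0.95\ {\rm nb} & 0.39\ {\rm nb} \\
\hline
M \geq 3\ {\rm TeV},\mbox{ with lepton pairs} & 88\ \mu{\rm b} &
  5.0\ \mu{\rm b} \\
\hline \hline
\end{array}
\]
\caption{Upper limits on the new cross section per nucleon at $10^{20}$ eV.
The middle column bounds the average
$\bar\sigma = S \int_S^\infty \sigma(S')\,dS'/S'^2$, and hence $\sigma$ itself
if this does not fall at higher energies.  It allows for arbitrary coherence
in the target.  The last column assumes the parton model with $B = 3$.  The
last row is a leading order estimate for $\nu_e$ and $\nu_\mu$ which uses the
further inputs stated in the text.  For comparison, the value proposed in
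\protect\cite{Bordes} is 14 mb, and the standard model gives about
0.1 $\mu$b.}
\end{table}

Can experiment do better than unitarity in limiting the crossed reaction?  For
$M$ of a few TeV it can.  Suppose the new interaction respects weak isospin
and treats the quark generations alike.  The functions $C$ for a neutrino are
then those for its left-handed charged partner, with $u_L$ and $d_L$
interchanged, and (\ref{pointwise}) implies a minimum rate for
$pp \rightarrow \ell^+\ell^- X$ at pair mass $\sqrt{t}$.  That dimension 8
operators and their positivity can be studied in this reaction was pointed out
in \cite{DrellYan}.  Here we want a limit which no interference with other
terms can evade.

We keep only central events, with $0.1 < y < 0.9$, and write $J_n$ for the
integral of $y^n$ over this range.  Photon and $Z$ exchange add to the quark
$f$ a term independent of $y$, so that (\ref{pointwise}) still gives
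$|f(y) - f(y')| \geq tC\,|y - y'|$.  Therefore:
\begin{equation}
\int dy\,y^2 |f|^2 \geq \frac{1}{2 J_2} \iint dy\,dy'\,y^2 y'^2\,
  |f(y) - f(y')|^2 \geq t^2 C^2 \Big( J_4 - \frac{J_3^2}{J_2} \Big),
\end{equation}
where the last bracket equals 0.00726.  For gluons, each of the two helicity
configurations gives an integrated squared amplitude of at least
$(J_3 - J_4)\,t^4 C_g^2 = 0.0459\,t^4 C_g^2$.  The spin and colour factors are
$1/12$ for quarks and $1/32$ for gluons.  The standard model amplitudes are
$2y\,(g^2 T_3^q T_3^\ell + g'^2 Y_q Y_\ell)$, or the same with $1-y$ for $y$.
For $g^2 = 0.40$ and $g'^2 = 0.13$, the squares of this bracket summed over
chiralities come to 0.0221 for $u$ and 0.0108 for $d$.  Let $L_g$, $L_U$ and
$L_D$ be the luminosities of gluon pairs and of up- and down-type $q\bar q$
pairs.  If the central rate in some mass window is at most $R$ times that of
the standard model, then at some $t$ in the window:
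\begin{multline}
t^4 \Big[ 0.0344\,L_g C_g^2 + 0.00726\,L_U (C_{uL}^2 + C_{uR}^2)
  + 0.00726\,L_D (C_{dL}^2 + C_{dR}^2) \Big] \\
  \leq R\,(0.0215\,L_U + 0.0105\,L_D).
\label{pairs}
\end{multline}

Taking differences between the signal regions of \cite{ATLAS}, one finds 17
electron pairs between 2.20 and 2.77 TeV where 9.3 are expected, and 5 muon
pairs between 2.07 and 2.57 TeV where 8.2 are expected.  The Poisson upper
limit on the larger count is 25.5 at 95 percent confidence.  We take at least
70 percent of the expected events to be central (the fraction is 73 percent
before acceptance cuts), assume a common efficiency for central events, and
allow for the expectation being 20 percent too high.  This gives $R < 5$,
without any subtraction of background.  For the luminosities in this range we
adopt the loose limits $L_g \geq L_U/2$ and $L_U/4 \leq L_D \leq L_U$.  Then
(\ref{pairs}) gives $t^2 C_g < 3.1$, and shows that the squares of the four
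quark quantities $t^2 C$ add up to less than 67, so that the mean of any two
is less than 5.8.

Since $t^2 C(t)$ is nondecreasing, we may thus put $\Gamma = 5.8$ at
$t = 4$ TeV$^2$ whenever $M \geq 3$ TeV.  This is 35 times below the unitarity
limit.  We insert it in (\ref{general}), and also in (\ref{Hbound}) with
$\lambda = 4$, for which $w_0 = 11.44$, $D = 0.508$, $K = 0.0172$ and the mean
of $H$ is below 1.55.  For $\nu_e$ and $\nu_\mu$ the outcome is:
\begin{equation}
\int_0^\infty \frac{dS}{S^2}\,\sigma(S) < 1.2\ {\rm TeV}^{-4}, \qquad
\sigma(S) < 9.8\,B\,\sqrt{S}\ {\rm TeV}^{-3}.
\label{LHC}
\end{equation}
These figures are leading order estimates from the stated inputs, and are no
substitute for a fit by the experimenters.  They may be compared with the
benchmark of \cite{GW} for a visible signal in elastic scattering, namely 100
mb above $10^{17.5}$ eV, for which the same integral is
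$4 \times 10^5$ TeV$^{-4}$.

Let us return now to the air showers.  Suppose only that $\sigma$ is at least
14 mb between $10^{20}$ and $3 \times 10^{20}$ eV, the range of the events to
be explained, with an onset as abrupt as one likes.  This interval alone
contributes more than 127 TeV$^{-4}$ to the left hand side of (\ref{first}),
so that:
\begin{equation}
M < 1.8\ {\rm TeV}.
\label{Mlimit}
\end{equation}
The upper limit on the new scale implied by the neutrino hypothesis is thus
more than 200 times lower than that inferred in \cite{Bordes}.  It lies far
below the lower limit of about 100 TeV taken there from $K$-decays, and at 100
TeV the proposed cross section exceeds our bound by a factor of about $10^7$.
The window of masses on which the estimates of flavour-changing neutral current
decays were based is therefore closed.  In the parton model, even $M = 1$ TeV
falls short of the required cross section by a factor of 35.

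We do not claim to have excluded every way of enlarging the neutrino cross
section.  Light mediators, including the light gravitons of large extra
dimensions, violate (a).  Electroweak instantons disappear with the electroweak
couplings and so form no part of our $\sigma$.  A theory which gives up
locality or causality need not obey (b).  Our constants are not the best
possible, and for $M$ of a few TeV the searches for penetrating events may
give smaller numbers, within their range of sensitivity, once a flux is
assumed.  The present bounds need no flux, and they apply equally at the large
cross sections to which those searches are blind.

Finally, we can say how the disagreement between \cite{Bordes} and \cite{BHG}
is resolved.  The objection that an $s$-wave estimate leaves out higher partial
waves and coherent effects was a fair one, but under (a)--(c) neither supplies
what is missing.  A single $s$-wave saturated at all energies above $M$ has
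$H = 2/3$, whereas we found at most 15.31 for all waves together.  In the
bound (\ref{parton}), the entire partial wave series is thus worth no more
than 23 such $s$-waves.  Coherence in the target may move cross section from
one energy to another, but it cannot alter the integral (\ref{sumrule}), which
depends on the target only through the way its momentum is shared.  A coupling
of dual gluons to ordinary gluons is one contribution to $C_g$, and is limited
by (\ref{cap}) like any other.

\vspace{.5cm}

\noindent {\large {\bf Acknowledgement}}

\vspace{.2cm}

The use of a dispersion relation in this problem, and the suggestion of looking
at the charged partners of the neutrinos, are due to Goldberg and Weiler
\cite{GW}.  The control of high energy cross sections by a crossed channel
D-wave is taken from \cite{Yndurain,MartinRoy}.

\end{document}
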